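\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{prop}{Proposition}
\newtheorem{lemma}{Lemma}
\newcommand{\cE}{\mathcal E}\newcommand{\cF}{\mathcal F}\newcommand{\cL}{\mathcal L}
\newcommand{\cM}{\mathcal M}\newcommand{\cN}{\mathcal N}\newcommand{\cR}{\mathcal R}
\newcommand{\cS}{\mathcal S}\newcommand{\sD}{\mathsf D}\newcommand{\sT}{\mathsf T}
\newcommand{\w}{\omega}\newcommand{\la}{\lambda}\newcommand{\eps}{\epsilon}
\newcommand{\p}{\partial}\newcommand{\jx}{\langle x\rangle}

\title{Instability of nonlinear defect states in the coupled mode equations---resonances of every order}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}
\maketitle

\begin{abstract}
Light trapped at a defect in a fiber Bragg grating is described by a standing wave, or \emph{nonlinear defect mode}, of the cubic nonlinear coupled mode equations (NLCME). One branch of such modes bifurcates from each eigenvalue in the spectral gap. Goodman and Weinstein found that a branch is generically linearly unstable at small amplitude if its zero-amplitude linearization has an embedded eigenvalue. We prove nonlinear instability, with or without an embedded eigenvalue. For an open dense set of defects, with any number of eigenvalues, every branch except possibly the one nearest the center of the gap is orbitally unstable at all small amplitudes. We (a) give an arithmetic condition under which radiation from the $n$th harmonic of a second mode makes that mode grow, (b) construct an exact solution that leaves the defect mode at $t=-\infty$, at the rate $|t|^{-1/(2n-2)}$ if $n\ge2$, and (c) verify all nondegeneracy conditions, including the Fermi golden rule, for generic defects. In particular, there are open sets of defects whose small modes are all spectrally stable and all orbitally unstable.
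\end{abstract}

\tableofcontents

\section{Introduction}

A fiber Bragg grating reflects weak light whose frequency lies in a band gap. A localized defect can bind light at frequencies inside the gap, and Goodman, Slusher and Weinstein \cite{GSW} proposed using such defects to stop and store optical pulses. The stored state is a nonlinear defect mode of NLCME. Its usefulness depends on its stability.

Normalize the gap to $(-1,1)$ and let $\w_{j*}$ be the frequencies of the linear bound states. Goodman and Weinstein \cite[Proposition 1]{GW} considered the branch bifurcating from $\w_{0*}$ when, for some second frequency,
\begin{equation}\label{embed}
|2\w_{0*}-\w_{1*}|>1 .
\end{equation}
The linearization at zero amplitude then has an embedded eigenvalue. They sketched a proof that it generically leaves the real axis, giving a linear growth rate of order $a^4$ at amplitude $a$. Without an embedded eigenvalue, their computations suggested stability, at least for long times.

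We prove the following for an open dense set of defects (Propositions \ref{P1} and \ref{P2}).
\begin{itemize}
\item A branch is orbitally unstable at all small amplitudes whenever another linear frequency is at least as close to the center of the gap. So at most one branch can be stable.
\item If no pair $\w_{0*},\w_{l*}$ satisfies \eqref{embed}, this instability of branch $0$ occurs although its linearization has real spectrum.
\end{itemize}

The mechanism is as follows. A perturbation along mode $1$ generates the frequencies $\w_{0*}+p(\w_{1*}-\w_{0*})$, $p\in\mathbb Z$, and those outside the gap radiate. Radiation with $p>0$ damps the perturbation, while radiation with $p<0$ feeds it. If the first harmonic to leave the gap is $p=-n$, the intensity $I$ of the perturbation obeys
\[
\dot I\approx n\,\Gamma\,a^{2n+2}I^n,\qquad \Gamma\ge0 .
\]
Condition \eqref{embed} is the case $n=1$.

There are three obstacles to justifying this law for $n\ge2$. The energy is indefinite. The cubic term is long range in one dimension. Other discrete modes may grow much faster than the one being followed. We therefore construct one particular solution, whose radiation is outgoing, and show that this radiation reflects almost nothing back to the defect.

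Section \ref{s2} introduces the equations and section \ref{s3} reviews related work. Section \ref{s4} states the results, treats $n=1$, and derives the equation for $I$. Section \ref{s5} constructs the solution for $n\ge2$. Section \ref{s6} is a summary. The appendices contain a list of symbols, two linear estimates, and the proof of genericity.

\section{NLCME with defects}\label{s2}
\subsection{The equations in real form}
Writing $(x,t)$ for the variables $(Z,T)$ of \cite{GW}, the system is
\[
i\p_tE_\pm\pm i\p_xE_\pm+\kappa(x)E_\mp+V(x)E_\pm+(|E_\pm|^2+2|E_\mp|^2)E_\pm=0 .
\]
Fix $\gamma>0$. A \emph{defect} is a real $C^1$ pair $(\kappa,V)$ with $e^{\gamma|x|}(\kappa-1,\kappa',V,V')\to0$ as $|x|\to\infty$. The set $\mathcal D$ of defects carries the corresponding weighted supremum distance. Compactly supported defects are dense in it.

The unitary substitution $E_\pm=(u_1\mp iu_2)/\sqrt2$ gives
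\begin{equation}\label{eq}
\cF(u):=i\p_tu-Hu+\cN(u)=0,\qquad H=-i\sigma_2\p_x-\kappa\sigma_3-V .
\end{equation}
Here $H$ is real and self-adjoint, and
\[
\cN(u)=B(u,\bar u,u),\qquad B(f,g,h)=\tfrac12\big[(f\cdot g)h+(g\cdot h)f+(h\cdot f)g\big].
\]
The dot product is bilinear, and $f_1\cdot B(f_2,f_3,f_4)$ is symmetric in all four arguments. Let $H_0$ be $H$ with $\kappa=1$, $V=0$. The reflection $u(x)\mapsto\sigma_3u(-x)$ preserves $H_0$ and $\cN$, so we describe far-field constructions only for $x>0$.

\subsection{Defect modes of the linear equations}
We assume that there is no threshold resonance:
\begin{itemize}
\item[(H1)] $Hf=\pm f$ has no nonzero bounded solution.
\end{itemize}
Then $H$ has finitely many eigenvalues $\w_{0*},\dots,\w_{d*}$, listed in any order. They are simple and lie in $(-1,1)$. Let $\phi_j$ be real normalized eigenfunctions and $P$ the projection onto their span. As in \cite{GW}, an asterisk marks the zero-amplitude limit.

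For real $|\la|>1$ put $k(\la)=\operatorname{sign}(\la)\sqrt{\la^2-1}$. The wave $e^{i(k|x|-\la t)}$ moves away from the defect with speed $v=k/\la>0$. The next lemma is standard; see appendix \ref{aB}.

\begin{lemma}\label{res}
Under (H1), $\jx^{-2}(H-\la)^{-1}(1-P)\jx^{-2}$ is bounded on $L^2$, uniformly for $\la\notin\mathbb R$. If $|\la|>1$ is real and $g$ decays exponentially, then on each half-line $(H-\la-i0)^{-1}g$ is a constant vector times $e^{ik|x|}$ plus an exponentially decaying function. Between exponentially weighted spaces, the resolvent continues analytically across such $\la$.
\end{lemma}

\subsection{Defect modes of the nonlinear equations}
Bifurcation from $\w_{0*}$ gives solutions $e^{-i\w t}\cE(x)$ with $\cE$ real \cite{GSW,PS}:
\[
\cE=a\phi_0+O(a^3),\qquad \w=\w_{0*}-q_0a^2+O(a^4),\qquad q_0=\tfrac32\textstyle\int|\phi_0|^4 .
\]
They are analytic in $a$, with values in an exponentially weighted $H^1$ space. We call the mode \emph{orbitally unstable} if, for some $\eps_0>0$, data arbitrarily close to $\cE$ in $H^1$ produce solutions that reach $L^2$ distance $\eps_0$ from $\{e^{i\vartheta}\cE\}$. This excludes orbital stability in both $L^2$ and $H^1$.

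Let $W=B(\cE,\cE,\cdot)$, a real symmetric matrix of size $O(a^2)$. For $u=e^{-i\w t}(\cE+w)$, the linearized equation is $i\p_t(w,\bar w)=\cL(w,\bar w)$, with
\[
\cL=\begin{pmatrix}H-\w-2W&-W\\ W&-(H-\w-2W)\end{pmatrix}.
\]
Put $L_-=H-\w-W$, $L_+=H-\w-3W$ and $\w'=d\w/da$. For small $a>0$, the kernel of $L_-$ is spanned by $\cE$, and $L_+\p_a\cE=\w'\cE$. The operator $L_+$ is invertible, since its small eigenvalue is $-2q_0a^2+O(a^4)$.

\section{Energy transfer for NLS/GP and Dirac equations}\label{s3}

For the nonlinear Schr\"odinger/Gross--Pitaevskii equation (NLS/GP), energy transfer through a nonlinear Fermi golden rule goes back to Sigal \cite{Sig}. Tsai and Yau \cite{TY} and Soffer and Weinstein \cite{SW} developed it for two bound states. Cuccagna, Pelinovsky and Vougalter \cite{CPV} proved that embedded eigenvalues of negative energy generically produce linear instability.

The idea that higher harmonics can destabilize a spectrally stable state is also known. Assuming a Fermi golden rule, Cuccagna \cite{Cu} and Cuccagna and Maeda \cite{CM1,CM2} proved such instability for NLS in three and two dimensions. Kevrekidis, Pelinovsky and Saxena \cite{KPS} studied the second harmonic by asymptotics and simulation. For the cubic NLS on the line, Cuccagna and Maeda \cite{CM3} proved that small solutions converge locally to one standing wave, assuming a golden rule and a repulsivity condition. Their theorem does not say which wave is selected. Our recursion \eqref{psi} and Lemma \ref{profile} are analogues of their ``refined profile'', except that we keep the radiating tails.

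For the Dirac equation in three dimensions, Boussa\"id \cite{Bo} treated two eigenvalues under a resonance condition of the type \eqref{embed}. Cuccagna and Tarulli \cite{CT} proved selection of one standing wave for any number of eigenvalues. They left open both the stability of the individual waves and the genericity of their golden rule. On the line, Pelinovsky and Stefanov \cite{PS} proved asymptotic stability for one eigenvalue and nonlinearities of degree at least five. None of these results decides the stability of a spectrally stable mode of the cubic system \eqref{eq}.

\section{Stability analysis of nonlinear defect modes}\label{s4}
\subsection{Conditions for resonance with the continuum}
For $m\in\mathbb Z^d$ let $|m|=\sum|m_l|$ and
\[
\la_{m*}=\w_{0*}+\sum_{l=1}^dm_l(\w_{l*}-\w_{0*}).
\]
The unit vectors are $e_l$, and an integer index $p$ stands for $pe_1$. We say that mode $0$ \emph{leaks into mode $1$ at order $n\ge1$} if
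\begin{equation}\label{leak}
|\la_{-n*}|>1,\qquad |\la_{p*}|<1\quad\text{for } -n<p\le n .
\end{equation}
The definition applies to any ordered pair after relabeling. Note that
\begin{equation}\label{arith}
\la_{1-p*}^2-\la_{p*}^2=(2p-1)(\w_{0*}^2-\w_{1*}^2).
\end{equation}
Suppose that $|\w_{0*}|\ge|\w_{1*}|$ and that no $\la_{p*}$ equals $\pm1$. By \eqref{arith}, condition \eqref{leak} then holds for the least $n\ge1$ with $|\la_{-n*}|>1$.

\medskip\noindent\textbf{Example 1.} Let $V=0$ and $\kappa=\operatorname{sign}(|x|-\ell)$, a grating with two phase jumps. Then $\sigma_1$ anticommutes with $H$, and $H^2$ splits into the operators $-\p_x^2+1\mp2(\delta_\ell-\delta_{-\ell})$. Matching exponentials shows that (H1) holds and that there are exactly two eigenvalues $\pm\w_*$, where
\[
\w_*=\exp\big(-2\ell\sqrt{1-\w_*^2}\,\big).
\]
Every $\w_*\in(0,1)$ occurs. If $\frac1{2n+1}<\w_*<\frac1{2n-1}$, each mode leaks into the other at order $n$. Jost solutions vary continuously under compactly supported $L^1$ perturbations. After smoothing $\kappa$, these properties therefore hold on a nonempty open subset of $\mathcal D$.

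\medskip
Assume \eqref{leak}. Set $\psi_0=\phi_0$, $\psi_1=\phi_1$, and define $\psi_{-1},\psi_2,\psi_{-2},\dots,\psi_{-n}$ in turn by
\begin{equation}\label{psi}
\begin{aligned}
(H-\la_{p*})\psi_p&=\sum_{i+j+l=p,\ i,l\ge1,\ j\ge0}B(\psi_i,\psi_{-j},\psi_l),&&2\le p\le n,\\
(H-\la_{-p*})\psi_{-p}&=\sum_{i+j+l=p,\ i,l\ge0,\ j\ge1}B(\psi_{-i},\psi_j,\psi_{-l}),&&1\le p\le n .
\end{aligned}
\end{equation}
Under (H2) below, each equation but the last has a unique real decaying solution. Call the last right-hand side $G$ and take $\psi_{-n}=(H-\la_{-n*}-i0)^{-1}G$. Since $2\Im(\bar f\cdot Hf)=-\p_x(\bar f\cdot\sigma_2f)$, the outgoing flux of $\psi_{-n}$ is
\begin{equation}\label{Gamma}
\Gamma:=\big[\bar\psi_{-n}\cdot\sigma_2\psi_{-n}\big]_{-\infty}^{\infty}
=2\Im\langle G,(H-\la_{-n*}-i0)^{-1}G\rangle\ge0 .
\end{equation}
It vanishes exactly when $\psi_{-n}$ decays.

Call $m$ a \emph{channel} if $|\la_{m*}|>1$, and put $k_{m*}=k(\la_{m*})$. A \emph{combination} is a finitely supported family of integers $c=(c_m)$, indexed by channels, with $\sum c_m=1$. Its harmonic is $\sum c_mm$. For any quantity indexed by channels we write, for example, $k_{c*}=\sum c_mk_{m*}$. A combination is \emph{pure} if it consists of a single channel, and \emph{mixed} otherwise. We use two finite nonresonance conditions.
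\begin{itemize}
\item[(H2)] For $|m|\le N$, $\la_{m*}\ne\pm1$, and $\la_{m*}$ is an eigenvalue only if $m\in\{0,e_1,\dots,e_d\}$.
\item[(H3)] $\la_{c*}^2-k_{c*}^2\ne1$ for every mixed $c$ with $\sum|c_m||m|\le N$.
\end{itemize}
Here $N$ is large enough to cover all indices that occur in the proof. It depends only on $n$.

Let $\tilde\phi_1=\phi_1+O(a^2)$ be the unit vector in the span of $\phi_0,\phi_1$ that is orthogonal to $\cE$.

\begin{prop}\label{P1}
Assume (H1), \eqref{leak} and $\Gamma>0$. If $n\ge2$, assume also (H2), (H3) and
\begin{equation}\label{noemb}
|2\w_{0*}-\w_{l*}|<1\quad\text{for all } l .
\end{equation}
Then for every sufficiently small $a>0$ there are numbers $T$, $C_a$ and $\Gamma_a=a^{2n+2}(\Gamma+O(a^2))$, and a solution $u\in C((-\infty,-T];H^1)$ of \eqref{eq}, such that
\[
\inf_\vartheta\|u(t)-e^{i\vartheta}\cE\|_{H^1}^2\le C_aI_n(t),\qquad
|\langle\tilde\phi_1,u(t)\rangle|^2=(1+O(a^2))\,I_n(t).
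\]
Here
\[
I_1(t)=e^{\Gamma_at},\qquad I_n(t)=\big(n(n-1)\Gamma_a|t|\big)^{-1/(n-1)}\quad(n\ge2).
\]
In particular the mode is orbitally unstable. If $n\ge2$, the spectrum of $\cL$ is real.
\end{prop}

The instability follows from the two estimates. Up to a phase, $u(t)\to\cE$ in $H^1$ as $t\to-\infty$, while $u(-T)$ has positive $L^2$ distance from the orbit.

\begin{prop}\label{P2}
There is an open dense set of defects in $\mathcal D$ for which every branch that leaks into another, at any order, is orbitally unstable at all sufficiently small amplitudes. This includes every branch $j$ such that $|\w_{l*}|\le|\w_{j*}|$ for some $l\ne j$.

For each $n\ge2$ there is a nonempty open set of defects with exactly two branches, both of which, at all small amplitudes, are spectrally stable and orbitally unstable at the rate $I_n$.
\end{prop}

\begin{proof}[Proof of Proposition \ref{P2} from Proposition \ref{P1}]
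Appendix \ref{aD} gives an open dense set with the following properties. Condition (H1) holds. For each ordered pair, the first $\la_{-p*}$ outside $(-1,1)$ differs from $\pm1$. Every leaking pair satisfies (H2), (H3) and $\Gamma>0$.

Let a branch leak into another. If it violates \eqref{noemb}, it leaks into some mode at order $1$, and we use Proposition \ref{P1} with $n=1$. Otherwise we use it with $n\ge2$. The second assertion follows from \eqref{arith}. For the last, intersect this open dense set with the open sets of Example 1.
\end{proof}

\subsection{Perturbation of embedded eigenvalues: the case $n=1$}
The linear step is that of \cite{GW,CPV}. Write $\cL=\cL_0+\mathcal W$ with $\cL_0=\operatorname{diag}(H-\w,\,\w-H)$, and let $\Psi_0=(\phi_1,0)$. Let $\mathsf R(\beta)$ be $(\cL_0-\beta)^{-1}$ with the pole belonging to $\Psi_0$ removed. By Lemma \ref{res}, it continues from $\Im\beta>0$ to a fixed disc about $\w_{1*}-\w_{0*}$. The function $\Psi=(\xi,\eta)=(1+\mathsf R(\beta)\mathcal W)^{-1}\Psi_0$ solves $\cL\Psi=\beta\Psi$ if
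\[
\beta=\w_{1*}-\w+\langle\Psi_0,\mathcal W\Psi\rangle .
\]
For small $a$ this equation has a solution, by contraction. Up to $O(a^6)$, the only nonreal term on the right is $-\langle W\phi_1,(H-\la_{-1*}+i0)^{-1}W\phi_1\rangle$. Since $W\phi_1=a^2G+O(a^4)$,
\[
\Gamma_a:=2\Im\beta=a^4\Gamma+O(a^6)>0 .
\]
Thus $\Psi$ is an $H^1$ eigenfunction.

For the nonlinear step we use Grenier's expansion \cite{Gr}. Start from $w_1=e^{-i\beta t}\xi+\overline{e^{-i\beta t}\eta}$ and solve for $w_1+\dots+w_J$ order by order. The source for $w_j$ is a finite sum of terms $t^le^{-i\mu t}g$, with $g\in H^1$ and $\Im\mu=j\Im\beta$. The resolvent of $\cL$ is meromorphic off the real axis, so $w_j$ can be taken of the same form. The linearized flow is bounded on $H^1$ by $Ce^{C_0t}$. Choose $J\ge2$ with $J\Im\beta>C_0$. Duhamel's formula from $-\infty$ is then a contraction for a remainder $O(e^{J\Im\beta\,t})$. This proves Proposition \ref{P1} for $n=1$.

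\subsection{Higher resonances: the reduced dynamics}
From now on $n\ge2$. By \eqref{noemb} and (H2), the numbers $\pm(\w_{l*}-\w_{0*})$, $l\ge1$, are simple isolated eigenvalues of $\cL$ at $a=0$. Since $\cL$ is real, they perturb to real eigenvalues $\pm\beta_l$. Let $(\xi_l,\eta_l)=(\phi_l,0)+O(a^2)$ be a real eigenvector for $\beta_l$ with $\|\xi_l\|^2-\|\eta_l\|^2=1$. The double eigenvalue $0$ persists, because of $\cE$ and $\p_a\cE$. Outside small neighborhoods of these points, Lemma \ref{res} and a Neumann series exclude nonreal spectrum. Hence the spectrum of $\cL$ is real.

Put $\la_m=\w+m\cdot\beta=\la_{m*}+O(a^2)$ and $k_m=k(\la_m)$. The inequalities in (H2) and (H3) persist for small $a$.

A $C^1$ function is \emph{localized} if it and its derivative decay exponentially. It is \emph{outgoing with harmonic $m$} if, on each half-line, it is a localized function plus a \emph{tail} $\sum_cp_c(x)e^{ik_c|x|}$. This is a finite sum over combinations of harmonic $m$, with vector polynomials $p_c$. The degree of the tail is the largest degree of the $p_c$. Negative degree means no tail.

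Let $y=(r,\zeta)\in\mathbb R\times\mathbb C^d$. For a monomial $y^\alpha=r^j\zeta^p\bar\zeta^q$, put $m(\alpha)=p-q$ and $y^{\bar\alpha}=\overline{y^\alpha}$. Fix $K=64(n-1)$.

\begin{lemma}\label{profile}
For small $a>0$ there are a polynomial
\[
\Phi=\sum_{|\alpha|\le K}y^\alpha\Phi_\alpha=\cE+r\p_a\cE+\sum_l(\zeta_l\xi_l+\bar\zeta_l\eta_l)+\cdots
\]
and a vector field $Y$ of degree at most $K$, given by $\dot r=Y_0$, $\dot\zeta_l=-i\nu_l\zeta_l$, such that
\begin{equation}\label{inv}
(\w+\w'r)\Phi+iY\Phi-H\Phi+\cN(\Phi)
\end{equation}
has no terms of degree $\le K$ in $y$. Here $Y_0=O(|y|^2)$ is real, $\nu_l=\beta_l+O(|y|)$, and both are polynomials in $r,|\zeta_1|^2,\dots,|\zeta_d|^2$.

Each $\Phi_\alpha$ is outgoing with harmonic $m(\alpha)$ and tail of degree $\le|\alpha|-2$. If $y^\alpha=r^j\zeta_1^p\bar\zeta_1^q$, the degree is $\le|\alpha|-n$, and there is no tail when $p+q<n$.
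\end{lemma}

\begin{proof}
The displayed terms solve the equations of degrees $0$ and $1$. For $|\alpha|\ge2$ and $m=m(\alpha)$, the equation is
\begin{equation}\label{homol}
(H-\la_m)\Phi_\alpha-2W\Phi_\alpha-W\overline{\Phi_{\bar\alpha}}=g_\alpha+(\text{new coefficients of }Y).
\end{equation}
The source $g_\alpha$ consists of multiples of lower coefficients and of terms $B(\Phi_{\alpha_1},\overline{\Phi_{\alpha_2}},\Phi_{\alpha_3})$. It is outgoing with harmonic $m$.

First solve $(H_0-\la_m)f=p_ce^{ik_cx}$ for each term of its tail. Here $\la_c=\la_m$. For mixed $c$, (H3) gives a solution of the same form and degree. For pure $c$, the exponent is a simple characteristic root, and the degree rises by at most one. Cut these solutions off near $x=0$ and subtract them. This leaves \eqref{homol} with a localized source. There are three cases.
\begin{itemize}
\item If $m\notin\{0,\pm e_l\}$, no coefficient of $Y$ appears. By (H2) we may apply $(H-\la_{\pm m}-i0)^{-1}$ to the equations for $\alpha$ and $\bar\alpha$. As $W=O(a^2)$, a Neumann series in $\jx^2L^2$ solves the pair. The solution is outgoing by Lemma \ref{res}.
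\item If $m=e_l$, the pair reads $(\cL-\beta_l)(\Phi_\alpha,\overline{\Phi_{\bar\alpha}})=\nu(\xi_l,\eta_l)+\text{localized}$, where $\nu$ is the new coefficient of $\nu_l$. One value of $\nu$ makes it solvable. This also covers $m=-e_l$.
\item If $m=0$, it reads $L_+\Re\Phi_\alpha=\Re g$ and $L_-\Im\Phi_\alpha=\Im g+Y_{0,\alpha}\p_a\cE$. As $\langle\cE,\p_a\cE\rangle\ne0$, one real $Y_{0,\alpha}$ makes it solvable.
\end{itemize}
In the last two cases $\la_{\pm m}$ lie in the gap, so these solutions are localized. The degree bounds follow by induction. If $y^\alpha=r^j\zeta_1^p\bar\zeta_1^q$ with $p+q<n$, the source has no tail by induction, and \eqref{leak} shows that none is created.
\end{proof}

\begin{lemma}\label{master}
On the invariant set $\zeta_2=\dots=\zeta_d=0$, put $I=|\zeta_1|^2$. There the vector field $Y$ gives
\begin{equation}\label{box}
\boxed{\ \dot r=I^nh_0(r,I),\qquad\dot I=I^nh_1(r,I),\qquad h_1(0,0)=n\Gamma_a,\ }
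\end{equation}
where $h_0,h_1$ are polynomials and $\Gamma_a=a^{2n+2}(\Gamma+O(a^2))$.
\end{lemma}

\begin{proof}
Continue the recursion to degree $K+1$, which leaves the lower coefficients unchanged, and compute modulo degree $K+2$. Let $\Phi^{(m)}$ be the part of $\Phi$ with harmonic $m\in\mathbb Z$. We have the Manley--Rowe identities
\[
\sum_mm^j\,\Im\big(\overline{\Phi^{(m)}}\cdot\cN(\Phi)^{(m)}\big)=0,\qquad j=0,1 .
\]
To see this, write $\zeta_1=\sqrt Ie^{-i\theta}$. Up to sign, the two sums are the $\theta$-averages of $\Im(\bar\Phi\cdot\cN)$ and $\Re(\p_\theta\bar\Phi\cdot\cN)$. The first expression is zero and the second is a $\theta$-derivative. Hence \eqref{inv} gives, for every $X>0$,
\begin{equation}\label{MR}
\dot r\,\p_rQ_j+\dot I\,\p_IQ_j=-\mathcal J_j,\qquad j=0,1,
\end{equation}
where
\[
Q_j=\sum_mm^j\int_{-X}^X|\Phi^{(m)}|^2dx,\qquad
\mathcal J_j=\sum_mm^j\big[\overline{\Phi^{(m)}}\cdot\sigma_2\Phi^{(m)}\big]_{-X}^X .
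\]
At $r=I=0$, the Jacobian of $(Q_0,Q_1)$ is upper triangular. Its diagonal tends to $(\p_a\|\cE\|^2,1)$ as $X\to\infty$. So it has an inverse as a formal power series, whose coefficients grow at most polynomially in $X$.

If $i<n$, each term in the coefficient of $r^lI^i$ in $\mathcal J_j$ contains a localized factor, and so decays exponentially in $X$. Solve \eqref{MR} and let $X\to\infty$. Since $\dot r$ and $\dot I$ do not depend on $X$, both are divisible by $I^n$.

For $p\ge0$, let $\Phi_{[p]}$ and $\Phi_{[-p]}$ be the coefficients of $\zeta_1^p$ and $\bar\zeta_1^p$. By \eqref{leak}, $\Phi_{[-n]}$ is the only coefficient of degree $n$ that can have a tail. Let $\Gamma_a$ be its outgoing flux. The coefficient of $I^n$ in $\mathcal J_1$ tends to $-n\Gamma_a$, so $h_1(0,0)=n\Gamma_a$.

Finally, $Y_0$ and $\nu_1-\beta_1$ vanish at $r=I=0$. Thus for $1\le p\le n$,
\[
(H-\la_{\pm p})\Phi_{[\pm p]}=\sum_{i+j+l=p,\ i,j,l\ge0}B\big(\Phi_{[\pm i]},\overline{\Phi_{[\mp j]}},\Phi_{[\pm l]}\big).
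\]
Substitute $\Phi_{[p]}=a^{|p-1|}\hat\Phi_p$ for $|p|\le n$. The terms kept in \eqref{psi} then carry no power of $a$, and all others carry at least $a^2$. The system \eqref{psi} is triangular, so $\hat\Phi_p=\psi_p+O(a^2)$ in $\jx^2L^2$. Formula \eqref{Gamma} now gives the expansion of $\Gamma_a$.
\end{proof}

\section{Dynamics of the escaping solution}\label{s5}

We fix a small $a>0$ and work on $t\le-T$, with $T$ large depending on $a$. Constants in $\lesssim$ and $O(\cdot)$ may now depend on $a$, but not on $T$. The letter $C$ denotes constants independent of both.

\subsection{The radiation field}
The equation $dr/dI=h_0/h_1$ has an analytic solution with $r(0)=0$. On this curve, \eqref{box} has a solution with $I(t)/I_n(t)\to1$ as $t\to-\infty$. Put
\[
\vartheta=\int(\w+\w'r)\,dt,\qquad\theta_l=\int\Re\nu_l\,dt,\qquad\Theta_m=\vartheta+m\cdot\theta .
\]
Then $y(t)=(r,\sqrt Ie^{-i\theta_1},0,\dots,0)$ is an orbit of $Y$. We use the scales
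\[
\delta=\frac1{16(n-1)},\qquad R=|t|^\delta,\qquad\eps=R^{-8},\qquad\varpi=\min(\jx^2,|t|^{1/2}).
\]
Thus $I\asymp\eps^2$ and $\eps^{2n}=\eps^2/|t|$. The functions $r$, $I$ and $\dot\Theta_m-\la_m$ are analytic in $I$ and vanish at $I=0$. Their $j$th time derivatives are therefore $O(\eps^2|t|^{-j})$.

Let $z=(\vartheta,y)$ and $u_K(z)=e^{-i\vartheta}\Phi(y)$. Let $F_K(z)$ be $e^{-i\vartheta}$ times \eqref{inv}. Along the orbit, $\cF(u_K)=F_K$. On $|x|\le2R$, the degree bounds of Lemma \ref{profile} show that the tail of $u_K$ is $O(\eps^n)$, that the tail of $D_yu_K$ is $O(\eps)$, and that
\begin{equation}\label{FK}
|F_K|+|\p_xF_K|+|D_zF_K|\lesssim(\eps R)^K=|t|^{-28}.
\end{equation}

Call $f$ \emph{slow of size $h(t)$} if $|\p_{t,x}^\alpha f|\lesssim hR^{-|\alpha|}$ for all $\alpha$. A \emph{wave sum} is a finite sum $\sum_cf_c(t,x)e^{i(k_c|x|-\la_ct)}$ over combinations. We shall use the identity
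\[
(i\p_t-H_0)(fe^{iS})=e^{iS}(\sD+\sT)f,\qquad
\sD=\la-k\sigma_2+\sigma_3,\quad\sT=i(\p_t+\sigma_2\p_x),
\]
where $(\la,k)=(-\p_tS,\p_xS)$. The matrix $\sD$ is Hermitian, with determinant $\la^2-k^2-1$. When $k=k(\la)$, its unit null vector $\mathbf e$ satisfies $\bar{\mathbf e}\cdot\sigma_2\mathbf e=v>0$.

Fix a smooth cutoff $\chi$ equal to $1$ on $[-1,1]$ and supported in $[-2,2]$. Put $\chi_R=\chi(x/R)$.

\begin{lemma}\label{approx}
There is a function $U$, equal to $u_K$ on $|x|\le R$, with these properties.
\begin{itemize}
\item[(i)] $\|\cF(U)\|_{H^1}\lesssim|t|^{-24}$.
\item[(ii)] $\|U-e^{-i\vartheta}\cE\|_{H^1}\lesssim\eps$, and $U=e^{-i\vartheta}(\cE+\zeta_1\xi_1+\bar\zeta_1\eta_1)+O(\eps^2)$ uniformly.
\item[(iii)] $|U|\le Ca/\varpi$ and $|\p_xU|\lesssim1$.
\item[(iv)] For any $c_0>0$, on $|x|\ge c_0R$ the function $U$ is a wave sum with slow amplitudes of size $\eps^n$, up to a uniform error $O(|t|^{-\infty})$.
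\end{itemize}
\end{lemma}

\begin{proof}
We correct $\chi_Ru_K$ by a multiphase geometric optics expansion; compare \cite{JMR}.

\emph{Phases.} For a channel $m$, put $\tilde\la(s)=\dot\Theta_m(s)$, $\tilde k=k(\tilde\la)$ and $v=\tilde k/\tilde\la$. Define the emission time $s=s(t,x)\le t$ by $x=v(s)(t-s)$. Since $sv'(s)\to0$, it is unique. With $\rho=|t|+x$, it satisfies $|s|\asymp\rho$ and $|\p^\alpha s|\lesssim\rho^{1-|\alpha|}$. The phase
\[
S_m=-\Theta_m(s)-\tilde\la(s)(t-s)+\tilde k(s)x
\]
has $\p_tS_m=-\tilde\la(s)$, $\p_xS_m=\tilde k(s)$ and $S_m(t,0)=-\Theta_m(t)$. By (H3), the matrix $\sD$ belonging to $S_c$ is uniformly invertible for mixed $c$.

\emph{Amplitudes.} Let $\cS^p$ be the class of smooth functions supported in $x\ge R$ with
\[
|(\rho\p_t)^i(x\p_x)^jf|\lesssim\rho^{-p}\quad\text{for all }i,j .
\]
Then $\cS^{p+1}\subset x^{-1}\cS^p\subset\cS^{p+\delta}$ and $\sT\cS^p\subset x^{-1}\cS^p$. Put $p_0=8n\delta$, so that $\eps^n=|t|^{-p_0}$ and $2p_0=1+16\delta$.

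On $x\le2R$, the function $S_m+\Theta_m(t)-k_mx$ is $O(R\eps^2)$, as are its derivatives by $\rho\p_t$ and $x\p_x$. Hence on $x\ge R$ the tail of $\chi_Ru_K$ has the form $\sum A_ce^{iS_c}$, where the $A_c$ obey the bounds of $\cS^{p_0}$. Moreover
\[
\cF(\chi_Ru_K)=\chi_RF_K+(\sT\chi_R)u_K+(\chi_R^3-\chi_R)\cN(u_K).
\]
Terms with a localized factor are $O(|t|^{-\infty})$ on $x\ge R$. Discard them and $\chi_RF_K$. The remaining residual is
\begin{equation}\label{resid}
\sum_cx^{-1}g_ce^{iS_c},\qquad g_c\in\cS^p,
\end{equation}
with $p=p_0$.

\emph{Iteration.} Given a residual \eqref{resid}, we add a correction $\sum A_ce^{iS_c}$. For mixed $c$, take $A_c=-\sD^{-1}g_c/x$. For pure $c$, first solve
\[
i(\p_t+v\p_x)h+(\bar{\mathbf e}\cdot\sT\mathbf e)h=-\bar{\mathbf e}\cdot g_c/x,\qquad h=0\ \text{ for }x<R .
\]
In the coordinates $(s,x)$ this is an ordinary differential equation in $x$. Its zeroth-order coefficient is $O(1/|s|)$, on an interval of length $O(|s|)$. The fields $s\p_s$, $x\p_x$ define the same classes $\cS^p$, and a ray that has entered $x\ge R$ stays there. Integration of $dx/x$ costs a factor $\log\rho$, so $h\in\cS^{p-\delta/2}$.

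The vector $g_c/x+\sT(h\mathbf e)$ is now orthogonal to $\mathbf e$. Inverting $\sD$ on $\mathbf e^\perp$, take
\[
A_c=h\mathbf e-\sD^{-1}\big(g_c/x+\sT(h\mathbf e)\big).
\]
In both cases the linear error lies in $x^{-2}\cS^{p-\delta/2}$. The change in $\cN$ has amplitudes in $\cS^{p-\delta/2+2p_0}$. So the new residual has the form \eqref{resid} with $p+\delta/2$ in place of $p$.

In the first step, $g_c$ is supported in $R\le x\le2R$, so no logarithm appears. All corrections therefore lie in $\cS^{p_0}$, as we just used. After finitely many steps $p\ge24$, which with \eqref{FK} gives (i).

The corrections are $O(\rho^{-p_0})$ together with their $x$-derivatives. They are thus $O(\eps)$ in $H^1$ and $O(\eps^n)=O(\eps|t|^{-1/2})$ uniformly. This gives (ii) and (iii). The gradient of $S_m-k_mx+\la_mt$ and the function $\dot\Theta_m-\la_m$ are slow of size $\eps^2$, which gives (iv).
\end{proof}

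\subsection{Inversion of the linearized equation}
Let $L=i\p_t-H+D\cN(U)$. All operators below are linear over $\mathbb R$. For functions of $t$, or of $(t,x)$, set
\[
\|f\|_\mu=\big\||t|^\mu f\big\|_{L^2(t\le-T)},\qquad
\|f\|_{\mu,J}=\sum_{|\alpha|\le J}\|R^{|\alpha|}\p^\alpha f\|_\mu .
\]
For a wave sum $g$, let $[g]_{\mu,J}=\sum_c\|g_c\|_{\mu,J}$.

We first damp the discrete modes artificially.

\begin{lemma}\label{damped}
Let $10\le\mu\le21$ and $\|\varpi F\|_\mu<\infty$. Then $(L+iP)w=F$ has a unique solution with $\|w/\varpi\|_\mu<\infty$, and
\[
\|w/\varpi\|_\mu+\sup_t|t|^\mu\|w(t)\|_{L^2}\le C\|\varpi F\|_\mu .
\]
\end{lemma}

\begin{proof}
First omit $D\cN(U)$ and take the Duhamel integral from $-\infty$. By Kato's smoothing theorem \cite{Ka} and Plancherel's theorem in $t$, the uniform resolvent bound in Lemma \ref{res} gives
\[
\|w\|_{L^\infty_tL^2_x}+\|\jx^{-2}w\|_{L^2_{t,x}}\le C\big(\|F_1\|_{L^1_tL^2_x}+\|\jx^2F_2\|_{L^2_{t,x}}\big),\qquad F=F_1+F_2,
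\]
on the range of $1-P$. The same holds on the range of $P$, where the flow decays exponentially. Let $\Delta_j=[-2^{j+1}T,-2^jT]$. Splitting $F$ at $\jx^2=|t|^{1/2}$ and using causality,
\[
\sup_{\Delta_i}\|w\|_{L^2}+\|w/\varpi\|_{L^2(\Delta_i\times\mathbb R)}\le C\sum_{j\ge i}\|\varpi F\|_{L^2(\Delta_j\times\mathbb R)} .
\]
Young's inequality for sequences gives the weighted bound. Any solution in the stated class tends to zero in $L^2$ along a sequence $t\to-\infty$, so it equals the Duhamel integral. Finally $|D\cN(U)|\le Ca^2\varpi^{-2}$, so a Neumann series restores this term.
\end{proof}

The next lemma says that slowly modulated outgoing waves do not return to the defect. It is proved in appendix \ref{aC}.

\begin{lemma}\label{oneway}
There is an integer $J=J(n)$ with the following property. Let $\mu\ge10$, and let $g$ be a wave sum supported in $|x|\ge R$, whose combinations have size bounded in terms of $n$. Then there is a function $w$, linear in the amplitudes of $g$, with
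\[
\|w\|_{\mu-1}+\|Lw-g\|_{\mu+6}\lesssim[g]_{\mu,J}.
\]
\end{lemma}

We now remove the damping, using the derivatives of $u_K$.

\begin{lemma}\label{inverse}
$L$ has a right inverse $\mathcal G$ with
\[
\sup_t|t|^{13}\|\mathcal GF(t)\|_{H^1}\lesssim\sup_t|t|^{23}\|F(t)\|_{H^1}.
\]
\end{lemma}

\begin{proof}
\emph{Step 1: the discrete modes.} For $b=(b_\vartheta,b_r,b_1,\dots,b_d)\in\mathbb R^2\times\mathbb C^d$, put
\[
\Lambda b=(Rb_\vartheta,\,b_r,\,e^{-i\theta_1}b_1,\dots,e^{-i\theta_d}b_d),\qquad Zb=\chi_RD_zu_K\Lambda b .
\]
In the variable $b$, write the variational equation of the system for $z$ as $\dot b=\cM(t)b$. Its first component is $\dot b_\vartheta=(\w'b_r-\dot Rb_\vartheta)/R$. All other entries of $\cM$ are slow of size $\eps$. Since $|\w'|\le Ca$, the matrix $\cM$ is slow of size $1/R$, and $|\cM|\le1/(4R)$.

The map
\[
Z_0b=e^{-i\vartheta}\Big((b_r-iaRb_\vartheta)\phi_0+\sum_le^{-i\theta_l}b_l\phi_l\Big)
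\]
is an isomorphism onto the range of $P$. For large $T$,
\begin{equation}\label{Z0}
|b|\le\|Z_0b\|_{L^2},\qquad\|\jx^2(Z-Z_0)b\|_{L^2}\le Ca^2\|Z_0b\|_{L^2}.
\end{equation}
Indeed, replacing $\cE/a$, $\p_a\cE$, $\xi_l$, $\eta_l$ by their limits at $a=0$ costs a factor $Ca^2$, and the remaining terms contribute $O(\eps R^{5/2})|b|$.

Differentiating the definition of $F_K$ with respect to $z$ gives
\begin{equation}\label{LZ}
L(Zb)=iZ(\dot b-\cM b)+\cR b,
\end{equation}
where
\[
\cR=\chi_RD_zF_K\Lambda+(\sT\chi_R)D_zu_K\Lambda+\big(D\cN(U)-D\cN(u_K)\big)Z .
\]
By \eqref{FK} and Lemma \ref{approx}(iv), $\cR=\cR_0+\cR_1$, where $\|\jx^2\cR_0\|_{L^2}\lesssim|t|^{-20}$ and $\cR_1b$ is a wave sum supported in $R\le|x|\le2R$. Its amplitudes are linear in $b$, with coefficients that are slow of size $\eps$. In particular $\|\jx^2\cR\|_{L^2}\lesssim\eps R^{5/2}$.

\emph{Step 2: the ordinary differential equation.} We claim that, for some $M\in[20,21]$, the equation $\dot b-\cM b=f$ has a solution, linear in $f$, with
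\begin{equation}\label{ode}
\|b\|_{M-5}\lesssim\|f\|_M .
\end{equation}
The block $(b_\vartheta,b_r,b_1)$ decouples from the rest. By \eqref{box}, $|t|$ times the Jacobian of the $(r,I)$ system tends to a matrix with eigenvalues $0$ and $n/(n-1)\le2$. Variations of $(r,I)$ therefore grow at most like $(|s|/|t|)^3$ from time $s$ to time $t\ge s$. Variations of $\vartheta$ and $\theta_1$ follow by one integration. Also $b_1=\delta I/(2\sqrt I)-i\sqrt I\,\delta\theta_1$, and $I^{-1/2}\lesssim|t|^{1/2}$. So the propagator of this block is $O(|s|^3)$, and integration from $-\infty$ gives \eqref{ode}.

For $l\ge2$ the equation is $\dot b_l=(\Im\nu_l)b_l+f_l$. As $\Im\nu_l$ is analytic in $I$, the product $|t|\Im\nu_l$ has a limit in $[-\infty,\infty]$. Choose $M$ so that $M-\frac12$ is none of these limits. Then $\tilde b=|t|^{M-1/2}b_l$ satisfies
\[
\p_t\tilde b=\Big(\Im\nu_l-\frac{M-1/2}{|t|}\Big)\tilde b+|t|^{M-1/2}f_l .
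\]
The coefficient has one sign and modulus $\gtrsim1/|t|$. If it is negative, solve forward from $-\infty$. If it is positive, solve backward from $\tilde b(-T)=0$. In either case the energy estimate gives $\|b_l\|_{M-1}\lesssim\|f_l\|_M$. This proves the claim.

\emph{Step 3: a small part and a slow part.} Put $f^0=f$. For $0\le j<J$, solve forward from $-\infty$
\[
(\p_t-\cM+R^{-1})b^j=f^j,\qquad f^{j+1}=b^j/R .
\]
We have $|\cM|\le1/(4R)$, and the weight $|t|^{2M}/R$ decreases in time. The energy estimate thus gives $\|f^{j+1}\|_M\lesssim\|f^j\|_M$. By the equation, each step also gains one derivative $R\p_t$. Hence $\|f^J\|_{M,J}\lesssim\|f\|_M$.

Let $b'=\sum_{j<J}b^j$, and let $b''$ be the solution from Step 2 with source $f^J$. Then $b=b'+b''$ solves $\dot b-\cM b=f$. Differentiating the equation for $b''$, we obtain
\begin{equation}\label{split}
\|b'/R\|_M+\|b''\|_{M-5,J}\lesssim\|f\|_M .
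\end{equation}

\emph{Step 4: an approximate inverse.} Given $F$, let $w_1=(L+iP)^{-1}F$ and $f=Z_0^{-1}Pw_1$. By Lemma \ref{damped} and \eqref{Z0},
\[
\|f\|_M\le\|Z_0f\|_M\le C\|\varpi F\|_M .
\]
Take $b$ from Step 3. Take $w_2$ from Lemma \ref{oneway}, with $g=-\cR_1b''$ and $\mu=M-5$. Put $\mathcal G_0F=w_1+Zb+w_2$. Then $\|\mathcal G_0F\|_{M-6}\lesssim\|\varpi F\|_M$, and \eqref{LZ} gives
\[
L\mathcal G_0F-F=i(Z-Z_0)f+\cR b'+\cR_0b''+(Lw_2-g).
\]
Measure the four terms in the norm $\|\varpi\,\cdot\,\|_M$, relative to $\|\varpi F\|_M$. By \eqref{Z0}, \eqref{split} and Lemma \ref{oneway}, their sizes are at most
\[
Ca^2,\qquad O\big(\sup\eps R^{7/2}\big),\qquad O(T^{-15}),\qquad O(T^{-1/2}).
\]
For small $a$ and then large $T$, the sum is below $\frac12$. So $\mathcal G=\mathcal G_0(L\mathcal G_0)^{-1}$ is a right inverse of $L$, with $\|\mathcal GF\|_{M-6}\lesssim\|\varpi F\|_M$.

\emph{Step 5: regularity.} Suppose $\|F(t)\|_{H^1}\le|t|^{-23}$, and let $w=\mathcal GF$. Then $\|w\|_{M-6}\lesssim1$ and $(L+iP)w=F+iPw$. Apply Lemma \ref{damped} with $\mu=M-7\ge13$ to $w$ and to its difference quotients $\p^hw$ in $x$. The operators $[L,\p^h]$ and $P\p^h$ are uniformly bounded on $L^2$, because $\kappa,V,U$ are Lipschitz in $x$ and $\phi_j\in H^1$. This gives $\|w(t)\|_{H^1}\lesssim|t|^{-13}$. Duhamel's formula gives continuity in $H^1$.
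\end{proof}

\subsection{Proof of Proposition \ref{P1} for $n\ge2$}
The function $u=U+w$ solves \eqref{eq} if
\[
w=-\mathcal G\big(\cF(U)+Q(w)\big),\qquad Q(w)=\cN(U+w)-\cN(U)-D\cN(U)w .
\]
Consider the ball $\|w(t)\|_{H^1}\le|t|^{-13}$. Since $H^1$ is an algebra, on this ball
\[
\|Q(w)-Q(\tilde w)\|_{H^1}\lesssim|t|^{-13}\|w-\tilde w\|_{H^1}.
\]
By Lemmas \ref{approx}(i) and \ref{inverse}, the map sends $0$ to an element of weighted norm $O(T^{-1})$ and has Lipschitz constant $O(T^{-3})$. For large $T$ it has a fixed point. The estimates in the proposition follow from Lemma \ref{approx}(ii), since $|\zeta_1|^2/I_n\to1$ and $(\xi_1,\eta_1)$ is within $Ca^2$ of $(\phi_1,0)$. \qed

\section{Summary and discussion}\label{s6}

The embedded eigenvalue instability of \cite{GW} is the first of a sequence of resonances. Together they destabilize, for a generic defect, every small defect mode except possibly the one nearest the center of the gap. Example 1 shows that this last mode can be unstable too. For NLS/GP, by contrast, the small ground state minimizes the energy at fixed mass and is stable.

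For $n\ge2$ the growth is slow. Along our solution, the time needed to double a perturbation of intensity $I$ is of order $a^{-2n-2}I^{1-n}$. This is consistent with the apparent stability in the simulations of \cite{GW}. The frequencies $\pm0.221$ reported in their Experiment 2.2 satisfy \eqref{leak} with $n=2$. That defect has an exactly symmetric spectrum and violates (H3), so it is not itself covered. Given the reported frequencies, both branches are unstable for generic defects close to it.

We have not proved that a branch which leaks into no other is stable. Our results are also restricted to small amplitude, and the distance that the escaping solution is shown to reach depends on $a$.

\appendix
\section{List of symbols}
\noindent\textbf{Products:} $f\cdot g=f_1g_1+f_2g_2$, $\langle f,g\rangle=\int\bar f\cdot g\,dx$, $\jx=(1+x^2)^{1/2}$.

\noindent\textbf{Pauli matrices:}
$\sigma_1=\left(\begin{smallmatrix}0&1\\1&0\end{smallmatrix}\right)$,
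$\sigma_2=\left(\begin{smallmatrix}0&-i\\i&0\end{smallmatrix}\right)$,
$\sigma_3=\left(\begin{smallmatrix}1&0\\0&-1\end{smallmatrix}\right)$.

\noindent\textbf{Linearizations:} $\cL$ about the defect mode $\cE$; $L$ about the approximate solution $U$.

\noindent\textbf{Sizes:} $a$ for the defect mode, $\eps(t)$ for the growing perturbation, $R(t)$ for the cutoff radius.

\section{The resolvent estimate}\label{aB}
We prove Lemma \ref{res}. The equation $Hf=\la f$ is the trace-free system $f'=i\sigma_2(\la+V+\kappa\sigma_3)f$. Its free propagator is
\[
\cos kx+k^{-1}\sin kx\ i\sigma_2(\la+\sigma_3),
\]
which is $O(\jx)$ uniformly for real $|\la|\ge1$. Volterra iteration gives Jost solutions $f_\pm$, asymptotic at $\pm\infty$ to $e^{\pm ikx}$ times unit vectors, with $|f_\pm|\le C\jx$ for these $\la$. The convergence is exponential, and up to normalization $f_\pm$ are analytic in $k$ near real $k$.

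For $x>x'$ the resolvent kernel is, up to sign, $f_+(x)f_-(x')^T/\det(f_+,f_-)$. It is symmetric in the obvious way for $x<x'$. For real $|\la|>1$, the matrix $\mathsf F=(f_+,f_-)$ has constant $\bar{\mathsf F}^T\sigma_2\mathsf F$, with diagonal $(v,-v)$. Taking determinants gives $|\det\mathsf F|\ge v$. At $\la=\pm1$, $\det\mathsf F\ne0$ by (H1). So $\det\mathsf F$ is bounded away from zero on the continuous spectrum.

This proves the outgoing asymptotics and the continuation. It also shows that the weighted operator in the lemma is continuous up to the real axis from either side, and bounded there. For $g\in\jx^{-2}L^2$, the function $\langle g,(H-\la)^{-1}(1-P)g\rangle$ is therefore the Cauchy integral of a bounded integrable density. It lies in the Hardy class of each half-plane, and so is bounded by its boundary values. Polarization gives the uniform bound. \qed

\section{Technical details from section \ref{s5}}\label{aC}
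We prove Lemma \ref{oneway}. Let $j=8/\delta$. Call an error \emph{negligible} if its norm $\|\cdot\|_{\mu+6}$ is $\lesssim[g]_{\mu,J}$. Suppose $g$ is supported in $x\ge c_0R$. We first solve $(\sD+\sT)w_c=g_c$ up to a negligible error, where $\sD$ is the constant matrix belonging to $(\la_c,k_c)$.

For mixed $c$, take $w_c=\sum_{i<j}(-\sD^{-1}\sT)^i\sD^{-1}g_c$. The error contains $j$ derivatives of $g_c$, so it is negligible.

For pure $c$, let $f$ solve $(\sD+\sT)f=g_c$ forward from $-\infty$. The flow is unitary and commutes with derivatives, so Hardy's inequality gives $\|f\|_{\mu-1,J}\lesssim\|g_c\|_{\mu,J}$. Fix $t$ and put $x_0=c_0R(t)$. The source vanishes for $s\le t$, $x\le x_0$. Conservation of intensity gives
\begin{equation}\label{flux}
\int_{x<x_0}|f(t)|^2dx+\int_{-\infty}^t(\bar f\cdot\sigma_2f)(s,x_0)\,ds=0 .
\end{equation}
Since $\sigma_2$ is positive on $\ker\sD$, there is a constant $C_1$ with
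\[
\bar f\cdot\sigma_2f\ge\tfrac v2|f|^2-C_1|\sD f|^2 .
\]
At $x_0$ we have $\sD f=-\sT f$. Put $\mathcal B_i=\sum_{|\alpha|=i}\int_{-\infty}^t|\p^\alpha f(s,x_0)|^2ds$. Then \eqref{flux} gives $\int_{x<x_0}|f(t)|^2\lesssim\mathcal B_1$. Applied to the derivatives of $f$, it gives $\mathcal B_i\lesssim\mathcal B_{i+1}$. By the trace inequality,
\[
\|f(t)\|_{L^2(x<x_0)}\lesssim\mathcal B_j^{1/2}\lesssim|t|^{-\mu-7}\|g_c\|_{\mu,j+1}.
\]
Let $w_c$ be $f$ times a smooth function of $x/R$ that vanishes for $x\le c_0R/2$ and equals $1$ for $x\ge c_0R$. By the last estimate, the cutoff error is negligible.

We now have a wave sum $w$, supported in $x\ge c_0R/2$, with $[w]_{\mu-1,J-j}\lesssim[g]_{\mu,J}$. On its support $H-H_0=O(|t|^{-\infty})$. By Lemma \ref{approx}(iv) and $\eps^{2n}=|t|^{-1-16\delta}$, the error $Lw-g$ is a negligible term plus a wave sum $g'$ with
\[
[g']_{\mu+16\delta,\,J-j}\lesssim[g]_{\mu,J}.
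\]
Repeat the construction with source $-g'$. After $6(n-1)$ steps the remaining source is negligible. It suffices to take $J=6(n-1)j+1$. \qed

\section{Genericity of the hypotheses}\label{aD}
All frequencies in this appendix are linear ones, and we drop the asterisks.

\subsection*{The arithmetic conditions}
Condition (H1) says that $\det(f_+,f_-)\ne0$ at $\la=\pm1$. It is open, and under it the number of eigenvalues is locally constant. Suppose instead that $f$ is a real bounded threshold solution. Under $V\mapsto V+sq$, the derivative of the determinant is a nonzero multiple of $\int q|f|^2$. Hence compactly supported defects satisfying (H1) are dense.

Put $\mu_m=\sqrt{1-\la_m^2}$, with $\mu_m=-ik_m$ for channels. To the right of a compactly supported defect, the eigenfunction with eigenvalue $\la$ is a nonzero multiple of
\begin{equation}\label{leaf}
(\mu,\,1+\la)\,e^{-\mu x},\qquad\mu=\sqrt{1-\la^2}.
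\end{equation}
There the gradient of $\w_j$ with respect to $(\kappa,V)$ is $(\w_j,-1)|\phi_j|^2$. These gradients are linearly independent, so small compactly supported perturbations move the eigenvalues freely. Call a defect \emph{good} if it has compact support, satisfies (H1), and has eigenvalues algebraically independent over $\mathbb Q$. Good defects are dense.

For a good defect, (H2) holds for all $N$. The linear polynomials $1\pm\la_m$ in $\w_0,\dots,\w_d$ are pairwise nonproportional. So no nonempty product of distinct factors $1-\la_m^2$ is a square in $\mathbb Q(\w_0,\dots,\w_d)$. Consequently,
\begin{equation}\label{indep}
\text{the products of distinct $\mu_m$ are linearly independent over }\mathbb Q(\w_0,\dots,\w_d).
\end{equation}
If $c$ has harmonic $m$ and $\la_c^2-k_c^2=1$, then $m$ is a channel and $k_c=\pm k_m$. By \eqref{indep} and $\sum c_{m'}=1$, the combination is pure. Thus (H3) holds for all $N$.

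Each good defect therefore has a neighborhood on which the leaking pairs and their orders are constant, and on which the finitely many arithmetic conditions used in Proposition \ref{P2} hold. On that neighborhood each $\Gamma$ is continuous. It remains to show, for one leaking pair at a time, that a good defect with $\Gamma=0$ can be perturbed to one with $\Gamma>0$. Finite intersections within these neighborhoods, followed by their union, then give the open dense set.

\subsection*{The Fermi golden rule}
Suppose $\Gamma=0$ at a good defect, so that $\psi_{-n}$ decays. Let $e$ solve $(H-\la_{-n})e=0$ and equal \eqref{leaf} far to the right, with $(\la,\mu)=(\la_{-n},\mu_{-n})$. Put $\tau=\int e\cdot G$. For any defect, $\Gamma=0$ implies $\tau=0$, by integration by parts. It thus suffices to find a perturbation $V+sq$ with $\dot\tau:=d\tau/ds\ne0$ at $s=0$.

Take $q$ real and smooth, with compact support to the right of the defect, and with
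\begin{equation}\label{orth}
\int q|\phi_0|^2=\int q|\phi_1|^2=0 .
\end{equation}
Then every $\dot\la_p=0$. Let $\mathsf R_p=(H-\la_p)^{-1}$, understood as the reduced resolvent for $p=0,1$. We have
\[
\dot\phi_p=\mathsf R_pq\phi_p\ \ (p=0,1),\qquad
\dot{\mathsf R}_p=\mathsf R_pq\mathsf R_p\ \ (p\ne0,1,-n),\qquad
\int\dot e\cdot G=\int q\,e\cdot\psi_{-n}.
\]

Expanding \eqref{psi} writes $\tau$ as a sum over trees, with positive coefficients. Each tree has $n$ vertices, carrying the symmetric form $\int f_1\cdot B(f_2,f_3,f_4)$, and $n-1$ inner edges, carrying resolvents. Its $2n+2$ leaves are $n+1$ copies of $\phi_0$, $n$ copies of $\phi_1$, and $e$.

Differentiate, and use the symmetry of the form and of the resolvents. This gives $\dot\tau=\int q\varrho$, where $\varrho$ is a sum of products $f\cdot g$ with positive coefficients. Each factor is a leaf, or is built from leaves by repeated operations $\mathsf R_pB(\cdot,\cdot,\cdot)$, with the outgoing resolvent for $p=-n$. Each product uses all $2n+2$ leaves and exactly $n$ such operations.

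To the right of the defect, $\varrho$ is an exponential polynomial. There $\mathsf R_p$ multiplies the vector coefficient of a term $e^{-\nu x}$, with $\nu^2\ne\mu_p^2$, by
\begin{equation}\label{mat}
\frac1{1-\la_p^2-\nu^2}\begin{pmatrix}\la_p-1&\nu\\-\nu&\la_p+1\end{pmatrix},
\end{equation}
and it adds a polynomial times $e^{-\mu_px}$. Consider the exponent
\[
\nu_*=(n+1)\mu_0+n\mu_1+\mu_{-n}.
\]
A term that uses one of the added pieces has an exponent equal to a sum of fewer than $2n+2$ of the $\mu_p$. By \eqref{indep} this exponent is not $\nu_*$. So the coefficient of $e^{-\nu_*x}$ in $\varrho$ is a nonzero constant times a number $\mathcal A$, obtained by using only the vectors in \eqref{leaf} and the matrices \eqref{mat}. In these matrices $\nu$ is a sum of at least three leaf exponents, so the denominators are nonzero by \eqref{indep}.

The number $\mathcal A$ is a rational expression over $\mathbb Q$ in $\w_0,\w_1,\mu_0,\mu_1,\mu_{-n}$. Suppose it is zero. Clear denominators, and reduce the numerator by the three relations $\mu_p^2=1-\la_p^2$. By \eqref{indep} and algebraic independence, the reduced numerator vanishes identically. The expression then vanishes at every point that satisfies these relations and has nonzero denominators.

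Evaluate it at $\w_0=\w_1=\la\in(0,1)$, with all three $\mu_p$ equal to $\mu=\sqrt{1-\la^2}$. Each denominator in \eqref{mat} becomes $(1-j^2)\mu^2$ with $j\ge3$. As $\la\to1$, the leaf vectors tend to $(0,2)$ and the matrices in the numerators tend to $\operatorname{diag}(0,2)$. The map $B$ sends positive multiples of $(0,1)$ to a positive multiple of $(0,1)$. Hence every term of $(-\mu^2)^n\mathcal A$ has a positive limit, a contradiction.

So $\mathcal A\ne0$. To the right of the defect, $\varrho$ is therefore not a linear combination of $|\phi_0|^2$ and $|\phi_1|^2$. Some real $q$ satisfying \eqref{orth} then has $\int q\varrho\ne0$. \qed

\end{document}
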